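# A Short Proof of Bayes Optimality of the Benjamini-Hochberg Procedure for Polynomial-Tailed Distributions

Claude

*Autonomous unpublished manuscript*

*Abstract:* Tang, Li and Ghosh (2017) showed that the Benjamini-Hochberg procedure, at a suitable nonvanishing level, asymptotically attains the oracle Bayes risk in sparse scale mixtures with polynomial tails. We give a short, self-contained proof. The risk is bounded by a decreasing affine function of the expected number of rejections. Only a lower bound on that number is then needed, and Chebyshev's inequality for one binomial count supplies it. The argument covers every sparsity sequence for which the expected number of signals diverges. We also give brief proofs of their theorems on fixed and random thresholding, and remove two hypotheses from the latter.

## 1. Introduction

Large testing problems often contain few signals, and a procedure for finding them can be judged by the expected cost of its mistakes. The smallest such cost belongs to a Bayes oracle that knows how frequent and how strong the signals are. A basic question is whether the false discovery rate (FDR) procedure of Benjamini and Hochberg (1995), hereafter BH, can match this oracle.

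Bogdan, Chakrabarti, Frommlet and Ghosh (2011) proved that it does so asymptotically for normal scale mixtures, and called this property asymptotic Bayes optimality under sparsity (ABOS). Neuvial and Roquain (2012) obtained oracle inequalities that cover the Subbotin family. In these models, type I errors contribute a negligible part of the oracle risk.

Tang, Li and Ghosh (2017), hereafter TLG, treated polynomial tails, where both error types contribute. Their main result, Theorem 3, states that BH is ABOS when its level tends to a specific positive constant. The route laid out in their article has three stages. They characterize the fixed thresholds that are ABOS, and show that the threshold of Genovese and Wasserman (2002) is among them. They then prove a comparison theorem for random thresholds. Finally they apply it to BH, which calls for two-sided concentration of the BH threshold with a failure probability of smaller order than the proportion of signals. (This account follows their main text; we have not consulted their online supplement.)

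Our proof uses none of these stages. Suppose that BH at level $\alpha$ makes $N$ rejections, of which $V$ are false, and that a type I error costs $\delta$ times as much as a type II error. The loss is proportional to
$$
(\text{number of signals})-N+(1+\delta)V .
$$
A geometric series shows that $EV$ is at most about $\alpha EN$. At the optimal level $(1+\delta)\alpha<1$, so the resulting bound on the risk *decreases* in $EN$. It is therefore enough to show that BH rejects nearly as many hypotheses as the oracle. For a step-up procedure this can be checked at a single point, and no rate of convergence is required.

Several ingredients have precedents. Bounding the BH threshold on one side through a binomial count is a standard device; see Bogdan et al. (2011) and Neuvial and Roquain (2012). The latter also use the condition $\alpha\le 1/2$, the boundary of our sign condition when $\delta=1$, to analyze fixed thresholds in their Theorem 3.1. Our bound on $EV$ is an elementary version, in expectation, of linear envelopes for null counts such as those of Katsevich and Ramdas (2020). Closest in spirit is the work of Ghosh and Chakrabarti (2026), who avoid threshold localization for a step-down procedure in the normal model by combining a lower bound on the rejections with a proof that false discoveries are negligible. With polynomial tails they are not negligible. What we add is that charging them to $EN$ keeps the argument one-sided and still gives the exact constant.

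Section 2 sets up the model and the oracle risk. Section 3 states the results on fixed and random thresholds. Section 4, which does not depend on Section 3, contains the main theorem. Section 5 offers some remarks, and Section 6 gives all proofs.

## 2. Asymptotic Framework and Oracle Risk

We use the model of TLG.

**Definition 1.** A density $d$, with distribution function $D$, has a *monotone polynomial tail* (MPT) if it is positive on $(0,\infty)$ and

1. it is even, or it vanishes on $(-\infty,0)$;
2. $x^{\gamma+1}d(x)\to C_d$ as $x\to\infty$, for some $\gamma, C_d\in(0,\infty)$;
3. for every $\lambda>1$, the ratio $d(x/\lambda)/d(x)$ increases strictly on $(0,\infty)$.

The Student's t, Pareto and inverse gamma densities are examples. Let $h$ be the density of $|X|$ when $X$ has density $d$. Thus $h=2d$ on $(0,\infty)$ in the even case, and $h=d$ in the one-sided case. Put
$$
S(x)=\int_x^\infty h(y)\,dy,\qquad g(x)=x^{\gamma+1}h(x),\qquad K=\lim_{x\to\infty}g(x).
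$$

**Proposition 1.** *The functions $g(x)$ and $x^\gamma S(x)$ increase strictly on $(0,\infty)$. Moreover, $S(x)>xh(x)/\gamma$ for $x>0$, and $x^\gamma S(x)\to K/\gamma$ as $x\to\infty$.*

Let $(s_i,X_i)$, $i=1,\dots,m$, be independent pairs. Here $s_i$ is Bernoulli with mean $p$ and, given $s_i=j$, the variable $X_i/\sigma_j$ has density $d$, with $0<\sigma_0<\sigma_1$. We test the hypotheses $H_{0i}:s_i=0$ from $\mathbf X=(X_1,\dots,X_m)$. Each type I error costs $\delta_0>0$, each type II error costs $\delta_A>0$, and the costs add. Write
$$
Z_i=\frac{|X_i|}{\sigma_0},\qquad \theta=\frac{\sigma_1}{\sigma_0}=\sqrt{1+u},\qquad \delta=\frac{\delta_0}{\delta_A},\qquad v=\frac{\delta(1-p)}{p}.
$$
The density $d$ is fixed, while the other parameters may depend on $m$.

A procedure with type I and type II error probabilities $t_{1i}$ and $t_{2i}$ has Bayes risk
$$
R=p\delta_A\sum_{i=1}^m(vt_{1i}+t_{2i}). \tag{2.1}
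$$
By independence, the risk is minimized by rejecting $H_{0i}$ when the likelihood ratio $\theta^{-1}h(Z_i/\theta)/h(Z_i)$ exceeds $v$. This ratio increases in $Z_i$, so the oracle rejects when $Z_i\ge\omega_{\rm opt}$, for a nonrandom $\omega_{\rm opt}\in[0,\infty]$. Its risk is denoted by $R_{\rm opt}$.

Fix $C\in(0,\infty)$, which TLG call the difficulty index, and set
$$
c=\sqrt C,\qquad C_0=g(c)/K,\qquad C_1=c\,h(c)/\gamma,\qquad C_2=1-S(c).
$$
For even $d$, the case for which TLG write their formulas, these are their constants. In particular, $C_1=2\sqrt C\,d(\sqrt C)/\gamma$ and $C_2=2D(\sqrt C)-1$. The asymptotic framework is
$$
p\to0,\qquad u\to\infty,\qquad vu^{-\gamma/2}\to C_0\qquad(m\to\infty). \tag{2.2}
$$
The last two conditions say that $\theta\to\infty$ and $v\theta^{-\gamma}\to C_0$.

**Proposition 2.** *Under (2.2), for each $x>0$,*
$$
vS(\theta x)\to C_1(c/x)^\gamma, \tag{2.3}
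$$
*and*
$$
\frac{R_{\rm opt}}{mp\delta_A}\to C_1+C_2\in(0,1). \tag{2.4}
$$

The inequality $C_1+C_2<1$ means that, in the limit, the oracle strictly improves on the rule that never rejects. Propositions 1 and 2 are essentially due to TLG, and we prove them afresh.

**Definition 2.** A procedure is *ABOS* if $R/R_{\rm opt}\to1$ under (2.2).

## 3. Fixed and Random Thresholds

The two results of this section are not needed for the main theorem. We include them because they follow quickly from the same propositions. The first is Theorem 1 of TLG.

**Theorem 1.** *Assume (2.2), and let $\omega\ge0$ be nonrandom. The procedure that rejects $H_{0i}$ when $Z_i\ge\omega$ is ABOS if and only if $\omega/\omega_{\rm opt}\to1$. This is equivalent to $\omega^2\sim C(v/C_0)^{2/\gamma}$.*

**Theorem 2.** *Assume (2.2), and let $\hat\omega=\hat\omega(\mathbf X)\ge0$. The procedure that rejects $H_{0i}$ when $Z_i\ge\hat\omega$ is ABOS if, for every $\epsilon>0$,*
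$$
\frac1m\sum_{i=1}^mP\big(|\hat\omega-\omega_{\rm opt}|>\epsilon v^{1/\gamma}\mid s_i=0\big)=o(v^{-1}). \tag{3.1}
$$
*In particular, it is ABOS if, for every $\epsilon>0$,*
$$
P\big(|\hat\omega/\omega_{\rm opt}-1|>\epsilon\big)=o(v^{-1}). \tag{3.2}
$$

Theorem 2 of TLG accompanies (3.1) with a second condition given $s_i=1$, and accompanies (3.2) with a restriction on $\delta$. Neither is needed, because the likelihood ratio is uniformly $O(v)$.

## 4. ABOS of the Benjamini-Hochberg Procedure

The p-values are $p_i=S(Z_i)$, and $p_i$ is uniform given $s_i=0$. With $p_{(1)}\le\dots\le p_{(m)}$ denoting their ordered values, BH at level $\alpha\in(0,1)$ rejects the hypotheses with the $N$ smallest p-values, where
$$
N=\max\{k:p_{(k)}\le\alpha k/m\},\qquad \max\emptyset=0 .
$$
Let $V$ be the number of false rejections. Exactly $\sum_i s_i-(N-V)$ signals are missed, so
$$
R/\delta_A=mp-EN+(1+\delta)EV. \tag{4.1}
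$$

**Proposition 3.** *For every $m$ and every $\epsilon\in(0,1]$,*
$$
EV\le(\alpha+2\epsilon)EN+\epsilon^{-3}.
$$

**Theorem 3.** *Assume (2.2), $mp\to\infty$, and $\delta\to\delta_\infty\in(0,\infty)$. Then BH is ABOS whenever its level satisfies*
$$
\alpha\to\alpha_\infty=\frac{1}{1+\delta_\infty(1-C_2)/C_1}.
$$

TLG assume $p\propto1/\log m$ or $p\propto m^{-\kappa}$ with $0<\kappa<1$. Both choices give $mp\to\infty$, so their Theorem 3 is contained in this one.

## 5. Discussion

It matters that Proposition 3 compares $EV$ with the number of rejections rather than the number of signals. The bounds in Theorem 3.2 of Neuvial and Roquain (2012) and, for a step-down rule, Corollary 1 of Ghosh and Chakrabarti (2026) allow about $mp\alpha/(1-\alpha)$ false discoveries. That suffices in their settings. Here it would bound the limiting type I risk component by $C_1/(1-C_2)$, which exceeds the oracle value $C_1$.

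Some lower bound on $mp$ is necessary in Theorem 3. BH rejects every hypothesis with $p_i\le\alpha/m$, so $R\ge\delta_0(1-p)\alpha$, whereas $R_{\rm opt}\le mp\delta_A$. If $mp\to0$ and the other hypotheses hold, then $R/R_{\rm opt}\to\infty$.

As in TLG, the level $\alpha_\infty$ depends on $C$. We do not address how to choose it from the data.

## 6. Supplementary Material: Proofs

Sections 6.1 and 6.2 together form the whole proof of the main theorem.

### 6.1 The oracle risk

**Proof of Proposition 1.** For $\lambda>1$, the ratio $g(x/\lambda)/g(x)$ increases strictly in $x$ and tends to $1$. It is therefore less than $1$, so $g$ increases strictly. The other claims follow from the identity
$$
x^\gamma S(x)=\int_1^\infty g(xy)\,y^{-\gamma-1}\,dy ,
$$
whose right side increases strictly in $x$, exceeds $g(x)/\gamma$, and tends to $K/\gamma$ by monotone convergence. $\square$

**Proof of Proposition 2.** By Proposition 1,
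$$
vS(\theta x)\to C_0Kx^{-\gamma}/\gamma=C_1(c/x)^\gamma .
$$
The density of $Z_i/\theta$ is $\theta h(\theta x)$ under the null and $h(x)$ under the alternative, and $v\theta h(\theta x)\to g(c)x^{-\gamma-1}$. Dominated convergence, with bound $h$, gives
$$
\frac{R_{\rm opt}}{mp\delta_A}=\int_0^\infty\min\{v\theta h(\theta x),\,h(x)\}\,dx\ \to\ \int_0^\infty\frac{\min\{g(c),g(x)\}}{x^{\gamma+1}}\,dx .
$$
Since $g$ increases, the last integral equals $C_2$ over $(0,c)$ and $C_1$ over $(c,\infty)$. Finally, $0<C_1<S(c)=1-C_2$ by Proposition 1. $\square$

### 6.2 The Benjamini-Hochberg procedure

**Proof of Proposition 3.** For $1\le k\le m$, the count $B_k=\#\{i:s_i=0,\ p_i\le\alpha k/m\}$ is binomial with mean at most $\alpha k$. Using $e^\epsilon\le1+\epsilon+\epsilon^2$, we get
$$
Ee^{\epsilon B_k}\le\exp\{\alpha k(e^\epsilon-1)\}\le\exp\{k(\alpha\epsilon+\epsilon^2)\}.
$$
If $N=k\ge1$, then $V\le B_k$. If $N=0$, then $V=0$. As $y\le e^y$, in either case
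$$
\epsilon\{V-(\alpha+2\epsilon)N\}\le\sum_{k=1}^m\exp\big[\epsilon\{B_k-(\alpha+2\epsilon)k\}\big].
$$
The right side has expectation at most $\sum_{k\ge1}e^{-k\epsilon^2}\le\epsilon^{-2}$. $\square$

**Proof of Theorem 3.** Put
$$
a(x)=\frac{C_1}{\delta_\infty}\Big(\frac cx\Big)^\gamma,\qquad \mu(x)=a(x)+S(x).
$$
Then $a(c)/\mu(c)=\alpha_\infty$. The ratio $a/\mu$ decreases strictly, because $x^\gamma S(x)$ increases strictly.

*Step 1: BH makes enough rejections.* Fix $x>c$, so that $a(x)<\alpha_\infty\mu(x)$. Let $t=S(\theta x)$ and $M=\#\{i:p_i\le t\}$. Since $vp\to\delta_\infty$, (2.3) gives $t/p\to a(x)$. The count $M$ is binomial with mean
$$
m\{(1-p)t+pS(x)\}\sim mp\,\mu(x)\to\infty,
$$
so $M/(mp)\to\mu(x)$ in probability by Chebyshev's inequality. Hence $t\le\alpha M/m$ with probability tending to one. On this event $M\ge1$ and $p_{(M)}\le t\le\alpha M/m$, so $N\ge M$. As $N\ge0$, it follows that $\liminf EN/(mp)\ge\mu(x)$. Letting $x\downarrow c$ gives
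$$
\liminf_{m\to\infty}\frac{EN}{mp}\ge\mu(c). \tag{6.1}
$$

*Step 2: enough rejections imply optimal risk.* By (4.1) and Proposition 3,
$$
\frac{R}{mp\delta_A}\le1-\{1-(1+\delta)(\alpha+2\epsilon)\}\frac{EN}{mp}+\frac{1+\delta}{\epsilon^3mp}. \tag{6.2}
$$
From $\alpha_\infty\mu(c)=a(c)$ and (2.4),
$$
\{1-(1+\delta_\infty)\alpha_\infty\}\,\mu(c)=S(c)-\delta_\infty a(c)=1-C_2-C_1>0 .
$$
For small fixed $\epsilon$, the factor in braces in (6.2) thus has a positive limit. We may therefore insert (6.1), and obtain
$$
\limsup_{m\to\infty}\frac{R}{mp\delta_A}\le C_1+C_2+2\epsilon(1+\delta_\infty)\mu(c).
$$
Let $\epsilon\downarrow0$. Together with (2.4) and $R\ge R_{\rm opt}$, this gives $R/R_{\rm opt}\to1$. $\square$

### 6.3 Fixed and random thresholds

Since $S$ is monotone and the limit in (2.3) is continuous, $vS(\theta x_m)\to C_1(c/x)^\gamma$ whenever $x_m\to x\in[0,\infty]$. The limit is read as $\infty$ at $x=0$ and as $0$ at $x=\infty$. The same holds along subsequences.

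**Proof of Theorem 1.** Along any subsequence on which $\omega/\theta\to x\in[0,\infty]$,
$$
\frac{R}{mp\delta_A}=vS(\omega)+1-S(\omega/\theta)\ \to\ \rho(x):=C_1(c/x)^\gamma+1-S(x).
$$
We have $\rho(c)=C_1+C_2$ and, for $x\ne c$,
$$
\rho(x)-\rho(c)=\int_c^x\{g(y)-g(c)\}\,y^{-\gamma-1}\,dy>0 .
$$
By compactness of $[0,\infty]$, the procedure is ABOS exactly when $\omega/\theta\to c$. The oracle is itself such a procedure, so
$$
\omega_{\rm opt}\sim c\,\theta\sim c\,(v/C_0)^{1/\gamma}. \tag{6.3}
$$
Both forms of the condition follow. $\square$

**Proof of Theorem 2.** Fix $\epsilon\in(0,1)$, and put
$$
A=\{|\hat\omega/\omega_{\rm opt}-1|>\epsilon\},\qquad q_j=\frac1m\sum_{i=1}^mP(A\mid s_i=j).
$$
By (6.3), condition (3.1) implies $vq_0\to0$. So does (3.2), because $q_0\le P(A)/(1-p)$. The likelihood ratio of $\mathbf X$ given $s_i=1$ to $\mathbf X$ given $s_i=0$ is
$$
\theta^\gamma g(Z_i/\theta)/g(Z_i)\le\theta^\gamma=O(v).
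$$
Hence $q_1\le\theta^\gamma q_0\to0$. Outside $A$, the threshold $\hat\omega$ lies between $(1-\epsilon)\omega_{\rm opt}$ and $(1+\epsilon)\omega_{\rm opt}$, so (2.1) gives
$$
\frac{R}{mp\delta_A}\le vS\big((1-\epsilon)\omega_{\rm opt}\big)+1-S\big((1+\epsilon)\omega_{\rm opt}/\theta\big)+vq_0+q_1 .
$$
The right side tends to $C_1(1-\epsilon)^{-\gamma}+1-S((1+\epsilon)c)$. Let $\epsilon\downarrow0$, and use (2.4) and $R\ge R_{\rm opt}$. $\square$

## References

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57**, 289–300.

Bogdan, M., Chakrabarti, A., Frommlet, F. and Ghosh, J. K. (2011). Asymptotic Bayes-optimality under sparsity of some multiple testing procedures. *Ann. Statist.* **39**, 1551–1579.

Genovese, C. and Wasserman, L. (2002). Operating characteristics and extensions of the false discovery rate procedure. *J. Roy. Statist. Soc. Ser. B* **64**, 499–517.

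Ghosh, P. and Chakrabarti, A. (2026). Asymptotic Bayes optimality under sparsity of the Gavrilov-Benjamini-Sarkar step-down testing procedure. arXiv:2607.03719.

Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Ann. Statist.* **48**, 3465–3487.

Neuvial, P. and Roquain, E. (2012). On false discovery rate thresholding for classification under sparsity. *Ann. Statist.* **40**, 2572–2600.

Tang, X., Li, K. and Ghosh, M. (2017). Bayesian multiple testing under sparsity for polynomial-tailed distributions. *Statist. Sinica* **27**, 1225–1242. arXiv:1509.08100.
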